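\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\vket}[1]{\lvert #1\rangle\!\rangle}
\newcommand{\vbra}[1]{\langle\!\langle #1\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\loss}{loss}
\newcommand{\id}{\mathrm{id}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bE}{\mathbf E}
\newcommand{\sm}{\mathsf m}
\newcommand{\sP}{\mathsf P}
\newcommand{\sA}{\mathsf A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
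\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Two-sided semidefinite bounds on fault tolerance\\ at a level independent of circuit size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hierarchy of semidefinite programs (SDPs) that bounds from both sides the fault tolerance attainable in a prescribed circuit architecture. The circuits may be adaptive and non-Clifford, and the noise may have memory. Ghosh, Boche and Tanggara recently gave an SDP whose infeasibility excludes a fault-tolerant implementation, but whose feasibility is inconclusive. Our hierarchy is feasible at every level if and only if such an implementation exists. We show that each level-$N$ solution becomes an exact mixture of circuits and recoveries once its gates are depolarized at a rate $\delta_N=O(N^{-2})$. Hence the level-$N$ value at physical error rate $p$ lies between the optimal logical error rates at $p-\delta_N$ and at $p$. The shift $\delta_N$ depends only on $N$ and on the number of qubits per gate. A constant level therefore locates the threshold of arbitrarily large architectures to any fixed accuracy, and a polynomial level gives the optimal logical error rate to relative precision, however small that rate is. In contrast, the additive guarantees of de Finetti hierarchies require a level that grows as an inverse power of the logical error rate. Finally, we prove that the order $N^{-2}$ of the shift is optimal for our hierarchy.
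\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and overview}

Every gate of a quantum computer can fail, and a fault-tolerant circuit must deliver its intended operation nonetheless. Threshold theorems show that this is possible when the noise is weak enough \cite{AB,KLZ}. They do not say how good the best circuit on a given device is. Suppose that the qubits, their connectivity, the depth and the noise are given, and that only the gates remain to be chosen. Does some choice correct a prescribed set of faults? How small can the logical error rate be made? Up to which physical error rate can a prescribed logical error rate be reached?

A construction answers such a question in one direction. The other direction is a statement about all circuits, and convex relaxation is a natural way to obtain it. Ghosh, Boche and Tanggara \cite{GBT} recently relaxed the joint search for an adaptive circuit and its recovery to a semidefinite program (SDP). For non-adaptive stabilizer circuits they also bounded distances and pseudo-thresholds by linear programs. These tests are one-sided. Infeasibility excludes a whole family of circuits, whereas a feasible point need not be close to any circuit.

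The standard remedy is a hierarchy of SDPs whose convergence follows from a de Finetti theorem. In fault tolerance this meets a problem of scale. The error at level $N$ is additive, and its optimal order is $N^{-4}$ \cite{ZB,BGH}, with constants that grow with the Hilbert-space dimension. Such a guarantee resolves a logical error rate $\epsilon$ only at a level of order $\epsilon^{-1/4}$. Below threshold, $\epsilon$ is exponentially small in the code distance, so this level is exponentially large.

We remove the dependence on $\epsilon$ by turning the error of the relaxation into a physical fault. We relax each gate separately and round a solution to actual circuits in such a way that the only discrepancy is independent depolarizing noise on the gates. A solution that tolerates gate noise then tolerates its own rounding. Let $\epsilon_\opt(p)$ be the smallest logical error rate attainable in the architecture when the gates to be chosen are depolarized at rate $p$, and let $\epsilon_N(p)$ be the value of the level-$N$ SDP. Our main result is
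\begin{equation}
 \epsilon_\opt(p-\delta_N)\ \le\ \epsilon_N(p)\ \le\ \epsilon_\opt(p),
 \qquad \delta_N\le p\le 3/4 .
 \label{eq:main}
\end{equation}
Here $\delta_N=\sin^2\frac{\pi}{N+3}$ for single-qubit gates, and $\delta_N\le45\pi^2/(N+13)^2$ for gates on at most two qubits. The number of gates, the number of qubits, the remaining noise and the logical error rate do not enter. Thus no circuit does better than the SDP, and some circuit does as well as the SDP with slightly less noisy gates.

\subsection{Paper organization and technical overview}

Section~\ref{sec:prelim} fixes notation, and Sec.~\ref{sec:hierarchy} defines architectures and the hierarchy. The results are arranged as follows.

\begin{itemize}
\item \textbf{Rounding to quantum circuits.}
In Sec.~\ref{sec:rounding} we construct a sum-of-squares probability density on the unitary group that realizes any Pauli channel whose probabilities exceed a bound of order $N^{-2}$. Evaluating a level-$N$ solution on translates of this density gives unitary gates and exactly trace-preserving recoveries. Their average is the solution with that Pauli channel after each gate (Theorem~\ref{thm:rounding}).

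\item \textbf{Exact fault tolerance.}
In Sec.~\ref{sec:exact} we supply the converse missing from the synthesis test of Ref.~\cite[Theorem~IV.9]{GBT}. The hierarchy is feasible at all levels if and only if an exact circuit--recovery pair exists. For $G$ gates of bounded size, feasibility at level $N$ already gives a pair with infidelity $O(G/N^2)$, for any target and with no dependence on the Hilbert-space dimension (Theorem~\ref{thm:complete}). If the recovery is fixed or is written as a gate, one finite level is exact for all noise models and targets (Proposition~\ref{prop:finite}).

\textbf{Application.}
In Appendix~\ref{app:record} we show that the SDP of Ref.~\cite{GBT} stays feasible under arbitrary noise on the measurement record. We give an impossible task that it accepts and that our first level rejects.

\item \textbf{Performance bounds.}
In Sec.~\ref{sec:performance} we prove \eqref{eq:main} (Theorem~\ref{thm:main}). It determines the optimal logical error rate with relative error $O(G/(pN^2))$ and the threshold with additive error $\delta_N$ (Corollaries~\ref{cor:relative} and~\ref{cor:threshold}).

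\textbf{Application.}
A solution that corrects $t$ faults rounds to circuits with error $O((p+\delta_N)^{t+1})$ (Theorem~\ref{thm:weight}). Its rounding error is of order $N^{-2(t+1)}$, which is below the generic $N^{-4}$ once $t\ge2$.
\end{itemize}

Section~\ref{sec:discussion} discusses limitations. Appendix~\ref{app:optimal} shows that \eqref{eq:main} fails for any shift $o(N^{-2})$, already with two single-qubit gates.

\subsection{Related prior work}

We take the circuit and noise models from Ref.~\cite{GBT}, which builds on quantum combs \cite{CDP}. For an encoder and a decoder, Berta, Borderi, Fawzi and Scholz \cite{BBFS} gave a hierarchy with error $O(N^{-1/2})$ that extends the relaxation of Leung and Matthews \cite{LM}. Later work added rounding \cite{KZFB} and reached $O(N^{-1})$ \cite{KZ}. Zeiss and Berta \cite{ZB} obtain the optimal order $N^{-4}$ for two-sided Bose-symmetric extensions with positive partial transpose, and also treat channel constraints and more than two parties. The same order is optimal for general sum-of-squares hierarchies on regular domains \cite{BGH,ZG}. Convergent hierarchies are known for combs with limited memory \cite{Ohst} and for global inequality constraints \cite{Pla}, and the moment hierarchy \cite{Las} has been applied to unitary matrices \cite{Cai}. Convergence by itself is therefore to be expected. The quantitative guarantees in this literature are additive in the error rate. We know of no earlier hierarchy that is shown to give a logical error rate to relative precision, or a threshold at a level independent of circuit size.

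Our rounding is closest to the theorem of Navascu\'es, Owari and Plenio \cite{NOP} that local depolarizing noise of strength $O(N^{-2})$ makes suitably extendible states separable, including multipartite ones. It is an instance of the polynomial kernel method \cite{FF}. Their decompositions use arbitrary pure states, which do not correspond to valid gates, so we use a kernel on the unitary group. Optimizing that kernel is the problem of covariant unitary estimation \cite{BBM,CDS}, for which the order $d^4/N^2$ in dimension $d$ is known \cite{YRC,Yos}. We include a short derivation with explicit constants, based on the Perron vector of the $SU(d)$ fusion rules \cite{Ver}. Writing a noisy gate as a mixture of simpler gates is also a known route to threshold upper bounds \cite{Buh}. Here the noisy object is a solution of an SDP, and the mixture is over actual circuits together with their recoveries.

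Two further arguments adapt known tools. Proposition~\ref{prop:finite} is a consequence of the effective real Nullstellensatz \cite{LPR}. Appendix~\ref{app:optimal} rescales a nonnegative quartic that is not a sum of squares, as do the $N^{-4}$ lower bounds in Refs.~\cite{ZG,BGH,ZB}.

\section{Notation and preliminaries}
\label{sec:prelim}

Hilbert spaces have finite dimension and fixed bases, and integrals over unitary groups use the normalized Haar measure. We write $\vket{K}=\sum_{x,y}K_{xy}|x\rangle|y\rangle$. A channel $\cN$ with Kraus operators $K_e$ has Choi operator $J_\cN=\sum_e\vket{K_e}\vbra{K_e}$. For any operator $J$ on $\cH'\otimes\cH$, let $\cR_J$ be the linear map from operators on $\cH$ to operators on $\cH'$ whose Choi operator is $J$. The map $J\otimes Y\mapsto(\cR_J\otimes\id)(Y)$ contracts two copies of $\cH$ with $\vket{I}$ on both sides, so it is completely positive. The fidelity of two channels is $\|\sqrt\rho\sqrt{\rho'}\|_1^2$, where $\rho,\rho'$ are their normalized Choi operators.

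A \emph{Pauli channel} in dimension $d=2^w$ applies each of the $d^2$ Pauli operators $P$ with some probability $\pi_P$. We write $\Omega$ for the uniform one. The depolarizing channel $\Delta_p$ has $\pi_I=1-p$ and $\pi_P=p/(d^2-1)$ for $P\ne I$. With $c_d=d^2/(d^2-1)$,
\begin{equation}
 \Delta_p=(1-c_dp)\,\id+c_dp\,\Omega,
 \qquad
 \Delta_p\circ\Delta_s=\Delta_{p+s-c_dps}.
 \label{eq:depol}
\end{equation}
For $s\le1/c_d$, the smallest Pauli probability of $\Delta_s$ is $s/(d^2-1)$.

\section{Circuit architectures and their relaxations}
\label{sec:hierarchy}

We first express the recovered channel as a linear function of the recovery and the gates. The hierarchy then replaces the gates by their moments.

\subsection{Architectures}

In each round, a circuit in the sense of Ref.~\cite[Definition~III.1]{GBT} prepares ancillas, applies a unitary that may depend on earlier outcomes, measures some qubits and keeps their record, and applies a unitary that may depend on the new outcome.

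\begin{definition}[Architecture]
An architecture fixes the rounds and registers, and writes each of these unitaries as a prescribed product of fixed gates and free gates. The free gate $i\in\{1,\ldots,G\}$ acts on $w_i$ prescribed qubits and may take any value $U_i\in U(d_i)$, where $d_i=2^{w_i}$. It is executed at most once along each outcome sequence. For $g=(U_1,\ldots,U_G)$ in $\mathbb G=\prod_iU(d_i)$, put
\[
 \phi(g)=\bigotimes_i\vket{U_i},\qquad \Phi(g)=\phi(g)\phi(g)^\dagger .
\]
\end{definition}

Connectivity is encoded in the supports of the gates, and adaptive control by assigning different free gates to different histories. Taking every unitary to be one free gate gives all circuits on the given registers. A finite choice of supports, orderings or discrete gates gives a finite union of architectures, whose members are treated separately.

A noise model $\bE$ is a causal process, possibly with memory, that acts between the circuit operations \cite[Definition~III.4]{GBT}. It does not depend on $g$. The noisy circuit is a channel $\cN_{\bE,g}$ from an input of dimension $d_{\rm in}$ to the space $\cH$ of the output data and the record.

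\begin{definition}[Admissible recoveries]
Fix a space $\cH'$ and finitely many affine equations $\Tr(\Gamma_kJ)=\beta_k$. A channel $\cR$ from $\cH$ to $\cH'$ is admissible if $J_\cR$ satisfies them. We assume that one exists. A \emph{pair} is an element $g\in\mathbb G$ together with an admissible $\cR$.
\end{definition}

With no equations and $\cH'=\cH$ this is the setting of Ref.~\cite{GBT}. The equations may also fix a decoder. A noisy recovery is described by including it in the architecture and fixing $\cR=\id$.

\begin{lemma}[Linearization]
\label{lem:linear}
There is a completely positive map $\cJ_\bE$ such that $\cN_{\bE,g}$ has Choi operator $\cJ_\bE(\Phi(g))$. If a channel $\cQ_i$ is inserted directly after each free gate $i$, the Choi operator becomes $\cJ_\bE(\cQ(\Phi(g)))$, where $\cQ=\bigotimes_i\cQ_i$ acts on the gate outputs.
\end{lemma}

\begin{proof}
Let $I(o)$ be the set of free gates executed along the outcome sequence $o$. The Kraus operator with outcomes $o$ and noise index $e$ is linear in each of these gates. Its vectorization is therefore $A_{e,o}\bigotimes_{i\in I(o)}\vket{U_i}$ for a fixed matrix $A_{e,o}$. Set
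\[
 \cJ_\bE(X)=\sum_{e,o}\frac{A_{e,o}\,(\Tr_{i\notin I(o)}X)\,A_{e,o}^\dagger}{\prod_{i\notin I(o)}d_i}.
\]
The Choi operator of any channel in position $i$ has trace $d_i$, so the unexecuted gates drop out. Expanding the $\cQ_i$ in Kraus operators gives both claims.
\end{proof}

We define the completely positive map $\cK_\bE$ by linear extension of
\begin{equation}
 \cK_\bE(J\otimes X)=(\cR_J\otimes\id)(\cJ_\bE(X)).
 \label{eq:K}
\end{equation}
The recovered channel $\cR\circ\cN_{\bE,g}$ has Choi operator $\cK_\bE(J_\cR\otimes\Phi(g))$.

\subsection{The hierarchy}

Let $\sP_N$ be the space of polynomial functions on $\mathbb G$ that are homogeneous of degree $N$ in the entries of each $U_i$ and contain no complex conjugates. Let $\sA_N$ be the span of the products $q\overline{q'}$ with $q,q'\in\sP_N$. The entries $\phi_a$ of $\phi$ form a basis of $\sP_1$ and satisfy
\begin{equation}
 \sum_a|\phi_a|^2=\prod_id_i\qquad\text{on }\mathbb G.
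 \label{eq:one}
\end{equation}
Hence $\mathbb C=\sA_0\subset\sA_1\subset\sA_2\subset\cdots$.

\begin{definition}[Level-$N$ points]
Let $N\ge1$ and let $\{q_a\}$ be a basis of $\sP_N$. A level-$N$ point consists of a linear map $\cM$ from $\sA_N$ to the operators on $\cH'\otimes\cH$ and a linear functional $\sm$ on $\sA_N$ such that
\begin{gather}
 \sum_{a,a'}\cM(q_a\overline{q_{a'}})\otimes|a\rangle\langle a'|\succeq0,
 \qquad \sm(1)=1,
 \label{eq:psd}\\
 \Tr_{\cH'}\cM(f)=\sm(f)\,I_\cH,
 \qquad
 \Tr[\Gamma_k\cM(f)]=\beta_k\,\sm(f)
 \qquad(f\in\sA_N).
 \label{eq:tp}
\end{gather}
For $f\in\sA_{N-1}$ we put
\[
 Z[f]=\sum_{a,a'}\cM(f\phi_a\overline{\phi_{a'}})\otimes|a\rangle\langle a'|,
 \qquad Z=Z[1].
\]
\end{definition}

The values of $\cM$ on a basis of $\sA_N$ are the variables of an SDP. Since $\cM$ is defined on functions on $\mathbb G$, every consequence of unitarity in $\sA_N$ is built in. We write $\cQ Z$ for $(\id\otimes\cQ)(Z)$.

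\begin{proposition}[Basic properties]
\label{prop:basic}
\begin{enumerate}
\item[(i)] Every pair gives a level-$N$ point with $Z[f]=f(g)\,J_\cR\otimes\Phi(g)$.
\item[(ii)] The level-$N$ points form a compact convex set and restrict to points of every lower level.
\item[(iii)] If $f$ is a sum of terms $|q|^2$ with $q\in\sP_N$, then $\sm(f)\ge0$ and $\cM(f)=\sm(f)J_\cR$ for an admissible $\cR$.
\item[(iv)] For $\cQ$ as in Lemma~\ref{lem:linear}, $\cK_\bE(\cQ Z)$ is the Choi operator of a channel. It depends on $\bE$ and $\cQ$ only through the function $Y(g)=\cJ_\bE(\cQ(\Phi(g)))$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $\sm(f)=f(g)$ and $\cM(f)=f(g)J_\cR$.

By \eqref{eq:one}, the matrix in \eqref{eq:psd} at level $N-1$ is a positive multiple of the sum over $a$ of the compressions of the level-$N$ matrix to $\phi_a\sP_{N-1}$. It is therefore positive semidefinite. The $N$th power of \eqref{eq:one} fixes the trace of the level-$N$ matrix in a suitably scaled monomial basis, so the closed convex set of points is bounded. This proves (ii), and shows that $Z\succeq0$.

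In (iii), $\cM(f)\succeq0$ by \eqref{eq:psd}, and its trace is $\sm(f)\dim\cH$. If $\sm(f)>0$, then $\cM(f)/\sm(f)$ is admissible by \eqref{eq:tp}. Otherwise $\cM(f)=0$.

For (iv), positivity follows from $Z\succeq0$. The entries $Y_{xx'}$ of $Y$ lie in $\sA_1$, and \eqref{eq:K} gives
\begin{equation}
 \cK_\bE(\cQ Z)=\sum_{x,x'}(\cR_{\cM(Y_{xx'})}\otimes\id)(|x\rangle\langle x'|).
 \label{eq:Y}
\end{equation}
By \eqref{eq:tp}, the partial trace of this operator over $\cH'$ is $\sm$ applied entrywise to $\Tr_\cH Y$. That function is constantly $I$, because each $Y(g)$ is the Choi operator of a channel.
\end{proof}

\begin{remark}[Size]
The matrix in \eqref{eq:psd} has side $\dim\cH\dim\cH'\prod_i\binom{N+d_i^2-1}{N}$. The variable of Ref.~\cite{GBT} has a side that is exponential in the spacetime volume. For non-adaptive circuits with one layer of gates per round, $G$ is at most that volume. At fixed $N$ and gate size, our SDP then has size polynomial in theirs.
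\end{remark}

\section{Rounding to quantum circuits}
\label{sec:rounding}

For $d\ge2$ and $N\ge1$, put
\begin{equation}
 b=\Bigl\lfloor\frac N{d-1}\Bigr\rfloor+d+1,
 \qquad
 \omega=\frac{\sin(\pi d/b)}{\sin(\pi/b)},
 \qquad
 \eta_N(d)=1-\frac{\omega^2}{d^2}.
 \label{eq:eta}
\end{equation}
Since $b\ge d+1$, we have $\omega\ge1$ and $\eta_N(d)\le1/c_d$.

\begin{lemma}[Polynomial kernel]
\label{lem:kernel}
There is a class function $\xi$ on $U(d)$, homogeneous of degree $N$ in the matrix entries, such that
\[
 \int|\xi(W)|^2\,dW=1,
 \qquad
 1-\eta':=\frac1{d^2}\int|\xi(W)|^2\,|\Tr W|^2\,dW\ \ge\ 1-\eta_N(d).
\]
Moreover,
\begin{equation}
 \eta_N(d)\le\frac{\pi^2(d^2-1)}{3b^2}\le\frac{\pi^2d^4}{3N^2},
 \qquad
 \eta_N(2)=\sin^2\frac{\pi}{N+3},
 \qquad
 \eta_N(4)\le\frac{45\pi^2}{(N+13)^2}.
 \label{eq:etabound}
\end{equation}
\end{lemma}

\begin{proof}
Both integrands are invariant under phases, so we may integrate over $SU(d)$. Label its irreducible characters $\chi_l$ by integer vectors $l_1>\cdots>l_d$ modulo $(1,\ldots,1)$, where $l_j=\lambda_j+d-j$ for the partition $\lambda$. Let $S_n$ be the set of labels with $l_1-l_d<b$ and $|\lambda|\equiv n\pmod d$. Each $S_n$ is nonempty, since it contains a partition with at most one column. For $l\in\mathbb Z^d$ define
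\[
 v(l)=\prod_{j<k}\sin\frac{\pi(l_j-l_k)}{b}.
\]
This function is positive on each $S_n$. If $l\in S_n$ and $e_j$ is a unit vector, then $l\pm e_j$ either lies in $S_{n\pm1}$ or is a zero of $v$. Indeed, in the second case two entries coincide or the first and last differ by $b$.

Put $\rho_k=(d+1)/2-k$. By Vandermonde's formula, $v(l)$ is a constant multiple of $\det[e^{2\pi\mathrm i\,l_j\rho_k/b}]_{j,k}$. Summing over the shifts $l\to l\pm e_j$ multiplies each term of this determinant by $\sum_ke^{\pm2\pi\mathrm i\rho_k/b}=\omega$. Thus
\begin{equation}
 \sum_jv(l+e_j)=\sum_jv(l-e_j)=\omega\,v(l).
 \label{eq:perron}
\end{equation}
Evaluating $\sum_{l\in S_N}\sum_jv(l)v(l+e_j)$ with each of these identities shows that $\sum_{S_N}v^2=\sum_{S_{N+1}}v^2$. Rescale $v$ so that both sums equal one.

The partition with $\lambda_d=0$ that represents $l\in S_N$ has at most $(d-1)(b-d)\le N+d-1$ boxes. Its size is congruent to $N$ modulo $d$, so it is at most $N$. After adding full columns it has exactly $N$ boxes, and $\chi_l$ is then homogeneous of degree $N$. Set $\xi=\sum_{l\in S_N}v(l)\chi_l$. Orthonormality of characters gives $\int|\xi|^2=1$. By Pieri's rule and \eqref{eq:perron}, the coefficient of $\chi_l$ in $\xi(W)\Tr W$ is $\omega v(l)$ for every $l\in S_{N+1}$. Hence $\int|\xi|^2|\Tr W|^2\ge\omega^2$.

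Finally, $\omega=\sum_k\cos(2\pi\rho_k/b)$ and $\sum_k\rho_k^2=d(d^2-1)/12$ give $1-\omega/d\le\pi^2(d^2-1)/(6b^2)$. The first bound in \eqref{eq:etabound} follows from $1-y^2\le2(1-y)$. The others use $b\ge N/(d-1)$ in general, $b=N+3$ for $d=2$, and $b\ge(N+13)/3$ for $d=4$.
\end{proof}

\begin{lemma}[Kernels for Pauli channels]
\label{lem:pauli}
Let $\cQ$ be a Pauli channel in dimension $d$ with $\pi_P\ge\eta_N(d)/(d^2-1)$ for all $P$. There is a probability density $\kappa$ on $U(d)$, which is a sum of squared moduli of homogeneous polynomials of degree $N$, such that $\cQ(\rho)=\int\kappa(W)\,W\rho W^\dagger\,dW$.
\end{lemma}

\begin{proof}
The density $|\xi|^2$ is a class function, so its channel commutes with every unitary conjugation and is depolarizing. Its entanglement fidelity is $1-\eta'$. It therefore equals $\Delta_{\eta'}=(1-\gamma)\id+\gamma\Omega$ with $\gamma=c_d\eta'$. By hypothesis $\pi_P\ge\gamma/d^2$. If $\gamma=1$, then $\cQ=\Omega$ and we take $\kappa=|\xi|^2$. Otherwise the numbers $\pi'_P=(\pi_P-\gamma/d^2)/(1-\gamma)$ define a Pauli channel $\cQ'$ with $\cQ'\circ\Delta_{\eta'}=(1-\gamma)\cQ'+\gamma\Omega=\cQ$. Take $\kappa(W)=\sum_P\pi'_P|\xi(PW)|^2$.
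\end{proof}

\begin{theorem}[Exact rounding]
\label{thm:rounding}
Let $\cQ=\bigotimes_i\cQ_i$, where each $\cQ_i$ is a Pauli channel whose probabilities are all at least $\eta_N(d_i)/(d_i^2-1)$. For every level-$N$ point there are a probability density $\mu$ on $\mathbb G$ and admissible recoveries $\cR_g$ such that
\begin{equation}
 \int\mu(g)\,J_{\cR_g}\otimes\Phi(g)\,dg=\cQ Z .
 \label{eq:rounding}
\end{equation}
\end{theorem}

\begin{proof}
Let $\kappa_i$ be the density of Lemma~\ref{lem:pauli} for $\cQ_i$. For $g=(U_i)$ and $h=(V_i)$ define
\[
 \kappa_g(h)=\prod_i\kappa_i(U_iV_i^\dagger).
\]
If $q$ is homogeneous of degree $N$, the complex conjugate of $q(UV^\dagger)$ is a homogeneous polynomial of degree $N$ in the entries of $V$. Thus $\kappa_g$ is a sum of squared moduli of elements of $\sP_N$. By Proposition~\ref{prop:basic}(iii),
\begin{equation}
 \mu(g):=\sm(\kappa_g)\ge0,\qquad \cM(\kappa_g)=\mu(g)J_{\cR_g}
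 \label{eq:recipe}
\end{equation}
with $\cR_g$ admissible. The substitution $U_i=W_iV_i$ gives, for every $h$,
\[
 \int\kappa_g(h)\,dg=1,
 \qquad
 \int\kappa_g(h)\,\Phi(g)\,dg=\cQ(\Phi(h)).
\]
These are identities between functions of $h$ in the finite-dimensional space $\sA_N$. Applying $\sm$ to the first gives $\int\mu=1$. Applying $\cM$ to each entry of the second gives \eqref{eq:rounding}.
\end{proof}

\begin{remark}
\label{rem:design}
The rounding \eqref{eq:recipe} is explicit and uses neither the noise model nor the target. The gates drawn from $\mu$ are correlated with each other and with the recovery, but the channels $\cQ_i$ in \eqref{eq:rounding} are independent. The integrands have degree at most $N+1$ in $U_i$ and in $\overline{U_i}$. The Haar measure can therefore be replaced by any finite unitary $(N+1)$-design for each gate.
\end{remark}

\section{Exact fault tolerance of general circuits}
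\label{sec:exact}

\begin{definition}[Specification and level-$N$ test]
A specification is a finite list of requirements. Requirement $j$ names a noise model $\bE_j$ and a target channel $\cT_j$. It demands either $\cR\circ\cN_{\bE_j,g}=\cT_j$ or, without recovery, $\cN_{\bE_j,g}=\cT_j$. Put $\cK_j=\cK_{\bE_j}$ in the first case and $\cK_j(X)=\cJ_{\bE_j}(\Tr_{\cH'\cH}X)/\dim\cH$ in the second. The level-$N$ test asks for a level-$N$ point with
\begin{equation}
 \cK_j(Z[f])=\sm(f)\,J_{\cT_j}\qquad\text{for all $j$ and all }f\in\sA_{N-1}.
 \label{eq:test}
\end{equation}
\end{definition}

The synthesis problem of Ref.~\cite{GBT} has two requirements: the noiseless circuit and the recovered noisy circuit both equal the target. Listing one requirement for each fault pattern of weight at most $t$ asks for a circuit that corrects $t$ faults. This extends the distance problem of Ref.~\cite{GBT} to adaptive and non-Clifford circuits.

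An average of channels can equal a target although none of them does, so Theorem~\ref{thm:rounding} does not settle the exact problem. The multipliers $f$ in \eqref{eq:test} allow us to control the individual pairs.

\begin{theorem}[Completeness]
\label{thm:complete}
If the level-$(N+1)$ test is feasible, there is a probability distribution over pairs under which, for every $j$, the channel in requirement $j$ has expected fidelity at least
\begin{equation}
 \prod_i\bigl(1-\eta_N(d_i)\bigr)\ \ge\ 1-\sum_i\eta_N(d_i)
 \label{eq:fidelity}
\end{equation}
with $\cT_j$. A pair that meets the specification exactly exists if and only if the test is feasible at every level.
\end{theorem}

\begin{proof}
Let $(\cM,\sm)$ be feasible at level $N+1$. A Gram factorization of \eqref{eq:psd} gives a space $\mathcal F$ and operators $S[q]:\cH\to\cH'\otimes\mathcal F$, linear in $q\in\sP_{N+1}$, such that $\cM(q\overline{q'})$ is the Choi operator of $X\mapsto\Tr_{\mathcal F}(S[q]XS[q']^\dagger)$. By \eqref{eq:tp},
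\begin{equation}
 S[q']^\dagger S[q]=\sm(q\overline{q'})\,I .
 \label{eq:gram}
\end{equation}
Take $\xi_i$ and $\eta_i'$ from Lemma~\ref{lem:kernel}. For $g=(U_i)$, define $\xi_g\in\sP_N$ and $\tau_g\in\sP_1$ as functions of $h=(V_i)$ by
\[
 \xi_g(h)=\prod_i\xi_i(U_i^\dagger V_i),
 \qquad
 \tau_g(h)=\prod_i\frac{\Tr(U_i^\dagger V_i)}{d_i}.
\]
Put $\mu(g)=\sm(|\xi_g|^2)$, $\nu(g)=\sm(|\xi_g\tau_g|^2)$ and $\gamma=\prod_i(1-\eta_i')$. Then $\int\mu=1$ and $\int\nu=\gamma$. Proposition~\ref{prop:basic}(iii) gives admissible recoveries with $\cM(|\xi_g\tau_g|^2)=\nu(g)J_{\cR_g}$. We draw the pair $(g,\cR_g)$ with density $\nu/\gamma$, which does not depend on $j$.

Fix a requirement $j$. If it involves no recovery, run the following argument with $\cM(f)$ replaced by $\sm(f)J_\id$, which has the same $\sm$. Since $\cJ_{\bE_j}$ is completely positive, the state $\cJ_{\bE_j}(\Phi(h))/d_{\rm in}$ has a purification that is linear in $\phi(h)$,
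\[
 \psi(h)=\sum_a\phi_a(h)\,\psi_a,\qquad\|\psi(h)\|=1 .
\]
Let the operators $S[q]$ act on its factor $\cH$, and consider
\[
 \Psi_g=\sum_aS[\xi_g\phi_a]\,\psi_a,
 \qquad
 \Psi_g'=S[\xi_g\tau_g]\,\psi(g).
\]
Trace out $\mathcal F$ and the purifying system. The marginal of $\Psi_g$ is $\cK_j(Z[|\xi_g|^2])/d_{\rm in}$, which equals $\mu(g)J_{\cT_j}/d_{\rm in}$ by \eqref{eq:test}. The marginal of $\Psi'_g$ is $\nu(g)$ times the normalized Choi operator of $\cR_g\circ\cN_{\bE_j,g}$. If $F_j(g)$ is the fidelity of this channel with $\cT_j$, Uhlmann's theorem gives
\begin{equation}
 |\langle\Psi_g'|\Psi_g\rangle|^2\le\mu(g)\,\nu(g)\,F_j(g).
 \label{eq:uhlmann}
\end{equation}

By \eqref{eq:gram}, $\langle\Psi'_g|\Psi_g\rangle$ is $\sm$ applied to the function
\[
 h\longmapsto|\xi_g(h)|^2\,\overline{\tau_g(h)}\,\langle\psi(g)|\psi(h)\rangle .
\]
Schur's lemma gives $\int|\xi_i(W)|^2\,(\Tr W/d_i)\,W^\dagger\,dW=(1-\eta_i')I$. Substituting $U_i=V_iW_i^\dagger$, we obtain $\int|\xi_g(h)|^2\tau_g(h)\phi(g)\,dg=\gamma\,\phi(h)$. The displayed function thus integrates over $g$ to the constant $\gamma\|\psi(h)\|^2=\gamma$. Hence $\int\langle\Psi_g'|\Psi_g\rangle\,dg=\gamma$. With \eqref{eq:uhlmann} and the Cauchy--Schwarz inequality,
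\[
 \gamma^2\le\Bigl(\int\mu\Bigr)\Bigl(\int\nu F_j\Bigr)=\int\nu F_j .
\]
The expected fidelity is therefore at least $\gamma$, which proves \eqref{eq:fidelity}.

An exact pair passes every test by Proposition~\ref{prop:basic}(i). Conversely, if every test is feasible, \eqref{eq:fidelity} gives pairs for which the sum over $j$ of the infidelities tends to zero. The set of pairs is compact and the fidelity is continuous, so a limit point meets the specification.
\end{proof}

For the problem of Ref.~\cite{GBT}, a single pair thus meets both requirements with total infidelity at most $2\sum_i\eta_N(d_i)$.

A single level suffices when the recovery is fixed or is implemented by further noiseless free gates, which we then include in $g$. The second option covers an unrestricted recovery, since one gate of dimension $\dim\cH\,(\dim\cH')^2$ dilates every channel from $\cH$ to $\cH'$. In both cases each requirement is a linear equation in $\Phi(g)$, and the only variable of the test is $\sm$.

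\begin{proposition}[A single exact test]
\label{prop:finite}
In this setting there is a level $N_*$, depending only on $d_1,\ldots,d_G$, such that for every architecture with these gate dimensions and every specification, the level-$N_*$ test is feasible if and only if an exact pair exists.
\end{proposition}

\begin{proof}
We use the following form of the effective real Nullstellensatz \cite{LPR}. For all $n$ and $r$ there is a bound $D\ge1$ such that any real polynomials $f_k$ of degree at most $r$ in $n$ variables, with no common real zero, satisfy an identity $-1=\sum_j\sigma_j^2+\sum_ka_kf_k$ with $\deg\sigma_j,\deg a_k\le D$.

Write the specification as real equations $f_k=0$ with $f_k\in\sA_1$, and add the equations of unitarity. These have degree at most $2G$ in $2\sum_id_i^2$ real variables. Suppose that there is no solution. Restrict the resulting identity to $\mathbb G$, where the unitarity terms vanish, and average it over the phases of the $U_i$.

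The $f_k$ are invariant under phases, and the average of $a_k$ lies in $\sA_D$ by \eqref{eq:one}. The average of $\sigma_j^2$ is $\sum_n|\sigma_{j,n}|^2$. Here $\sigma_{j,n}$ collects the monomials whose degree in $U_i$ exceeds their degree in $\overline{U_i}$ by $n_i$. Since $\overline{U_{xy}}\det U$ is a cofactor of $U$, the function $\sigma_{j,n}\prod_i(\det U_i)^D$ is a polynomial without conjugates, homogeneous of degree $n_i+d_iD$ in $U_i$. It has the same modulus as $\sigma_{j,n}$. Padding each gate with $\sum_{x,y}|(U_i)_{xy}|^2=d_i$ shows that $|\sigma_{j,n}|^2$ is a sum of squared moduli from $\sP_{N_*}$, where $N_*=(1+\max_id_i)D$. Applying a feasible $\sm$ to the averaged identity would give $-1\ge0$.
\end{proof}

\begin{remark}
The bound on $D$ in Ref.~\cite{LPR} is a tower of five exponentials, so Proposition~\ref{prop:finite} is a statement of principle. The comb operators of Ref.~\cite{GBT} are also linear in $\Phi(g)$, so the constraints of that SDP may be added to our test. Exact pairs satisfy them, and the results of this section remain valid.
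\end{remark}

\section{Performance bounds}
\label{sec:performance}

The bound \eqref{eq:fidelity} adds up the rounding errors of all gates. We now show that they do not accumulate when the gates are noisy.

\subsection{Logical error rates and thresholds}

\begin{definition}[Gate noise and loss]
Fix an architecture and an arbitrary background noise model $\bE$. For $0\le p\le3/4$, let $\mathcal D_p$ be one of the following additional noise channels.
\begin{enumerate}
\item[(a)] Gate-wise noise applies the $d_i$-dimensional channel $\Delta_p$ after each free gate. Put $L=G$ and $\delta_N=\max_i\eta_N(d_i)$.
\item[(b)] Qubit-wise noise applies the single-qubit channel $\Delta_p$ to each output qubit of each free gate. Put $L=\sum_iw_i$ and $\delta_N=\max_i3\,[\eta_N(d_i)/(d_i^2-1)]^{1/w_i}$.
\end{enumerate}
A loss is a real affine function of Choi operators that is nonnegative on channels. Define
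\[
 \epsilon_\opt(p)=\min_{\text{pairs}}\loss\cK_\bE\bigl(J_\cR\otimes\mathcal D_p\Phi(g)\bigr),
 \qquad
 \epsilon_N(p)=\min_{\text{level-$N$ points}}\loss\cK_\bE(\mathcal D_pZ).
\]
\end{definition}

Model (a) is the usual circuit-level noise, and (b) is the independent depolarizing noise of Ref.~\cite{GBT}. They agree for single-qubit gates. For two-qubit gates, \eqref{eq:etabound} gives $\delta_N=O(N^{-2})$ in (a) and $\delta_N=O(N^{-1})$ in (b). If every noisy location is the output of a free gate, then $p$ is the only noise parameter.

The standard loss is $1-\Tr(\Pi J)/d_{\rm in}$, where $\Pi$ projects onto the support of the Choi operator of the target. For an isometric target it is the entanglement infidelity. For a non-adaptive stabilizer circuit with Pauli noise and a syndrome decoder it is the decoded failure probability of Ref.~\cite{GBT}, because faults with different signatures give Choi operators with orthogonal supports.

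\begin{theorem}[Two-sided performance bound]
\label{thm:main}
For every architecture, background noise model, class of admissible recoveries and loss,
\[
 0\le\epsilon_N(p)\le\epsilon_\opt(p)\quad(0\le p\le3/4),
 \qquad
 \epsilon_\opt(p-\delta_N)\le\epsilon_N(p)\quad(\delta_N\le p\le3/4).
\]
\end{theorem}

\begin{proof}
The first two inequalities follow from Proposition~\ref{prop:basic}(iv) and (i). For the last, write $\delta=\delta_N$. At a noisy location of dimension $d$, put
\[
 s=\frac{\delta}{1-c_d(p-\delta)}.
\]
Since $c_dp\le1$, we have $\delta\le s\le1/c_d$. By \eqref{eq:depol}, $\Delta_p=\Delta_{p-\delta}\circ\Delta_s$. Hence $\mathcal D_p=\mathcal D_{p-\delta}\circ\cQ$, where $\cQ$ applies the channels $\Delta_s$.

Every Pauli probability of $\cQ_i$ is at least $\delta/(d_i^2-1)$ in model (a) and at least $(\delta/3)^{w_i}$ in model (b). In both cases this is at least $\eta_N(d_i)/(d_i^2-1)$. Applying Theorem~\ref{thm:rounding} to an optimal level-$N$ point gives
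\begin{equation}
 \cK_\bE(\mathcal D_pZ)
 =\int\mu(g)\,\cK_\bE\bigl(J_{\cR_g}\otimes\mathcal D_{p-\delta}\Phi(g)\bigr)\,dg .
 \label{eq:mixture}
\end{equation}
The loss is affine, so $\epsilon_N(p)$ is the average loss of the pairs $(g,\cR_g)$ at rate $p-\delta$. At least one of them has loss at most $\epsilon_N(p)$.
\end{proof}

\begin{remark}[Worst-case error]
Equation~\eqref{eq:mixture} is an identity between channels. If the pair may be drawn at random, with the outcome known to the recovery, the theorem therefore holds for every nonnegative continuous convex loss. This includes the diamond distance to an arbitrary target instrument.
\end{remark}

\begin{corollary}[Relative precision]
\label{cor:relative}
For $\delta_N\le p\le3/4$,
\[
 \bigl(1-\delta_N/p\bigr)^{L}\,\epsilon_\opt(p)\le\epsilon_N(p)\le\epsilon_\opt(p).
\]
For gate-wise noise and $d_i\le d$, a level $N=O\bigl(d^2\sqrt{G/(\alpha p)}\bigr)$ thus determines $\epsilon_\opt(p)$ with relative error $\alpha$.
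\end{corollary}

\begin{proof}
The loss of a fixed pair is an average, over Pauli patterns on the $L$ noisy locations, of nonnegative numbers that do not depend on $p$. The probability of each pattern at rate $p-\delta_N$ is at least $(1-\delta_N/p)^L$ times its probability at rate $p$. Hence $\epsilon_\opt(p-\delta_N)\ge(1-\delta_N/p)^L\epsilon_\opt(p)$. Now use Theorem~\ref{thm:main} and \eqref{eq:etabound}.
\end{proof}

\begin{corollary}[Tolerable noise and thresholds]
\label{cor:threshold}
For $\epsilon\ge0$, let $p_\opt$ and $p_N$ be the suprema of the rates $p\in[0,3/4]$ with $\epsilon_\opt(p)\le\epsilon$ and $\epsilon_N(p)\le\epsilon$, respectively, where $\sup\varnothing=0$. Then
\begin{equation}
 p_\opt\le p_N\le p_\opt+\delta_N .
 \label{eq:threshold}
\end{equation}
The same holds for a sequence of architectures with free gates of bounded size, if $p_\opt$ and $p_N$ are the suprema of the rates at which $\epsilon_\opt(p)$ and $\epsilon_N(p)$ tend to zero along the sequence, and $\delta_N$ is the largest shift that occurs.
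\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, a rate that qualifies for $\epsilon_\opt$ qualifies for $\epsilon_N$. If $p\ge\delta_N$ qualifies for $\epsilon_N$, then $p-\delta_N$ qualifies for $\epsilon_\opt$.
\end{proof}

The limits of large level and large circuit size can therefore be interchanged. Every number strictly above the true threshold is an upper bound on the threshold of one fixed level of the hierarchy.

\subsection{Faults of bounded weight}

Fix $n$ fault locations, each a group of qubits at a given time, and let the output of every free gate be one of them. A fault pattern $e$ assigns a Pauli operator to each location, and its weight counts the entries other than $I$. Let $\cK_e$ be the map \eqref{eq:K} for the noise that applies $e$.

\begin{theorem}[Rounding a solution that corrects $t$ faults]
\label{thm:weight}
Suppose that a level-$N$ point satisfies $\cK_e(Z)=J_\cT$ for all $e$ of weight at most $t$, and put $\eta=\max_i\eta_N(d_i)$. Then there is a distribution over pairs with the following property. For any Pauli noise that affects the locations independently, each with probability at most $p$, the averaged recovered channel $\overline\cN$ satisfies
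\[
 \tfrac12\bigl\|\overline\cN-\cT\bigr\|_\diamond\le\binom{n}{t+1}(p+\eta)^{t+1}.
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:rounding} with $\cQ_i=\Delta_{\eta_N(d_i)}$. The Choi operator of $\overline\cN$ is then an average of the operators $\cK_e(Z)$, where $e$ is the product of the physical fault pattern and the pattern drawn from $\cQ$. The entries of $e$ are independent, and each differs from $I$ with probability at most $p+\eta$. By the union bound, the weight exceeds $t$ with probability at most $\binom n{t+1}(p+\eta)^{t+1}$. The terms of weight at most $t$ equal $J_\cT$, and the others are channels by Proposition~\ref{prop:basic}(iv).
\end{proof}

For a circuit that corrects $t$ faults exactly, the same union bound gives $\binom n{t+1}p^{t+1}$. A level of order $p^{-1/2}$ recovers this guarantee up to a factor $2^{t+1}$, whatever the value of $n$. At $p=0$ the error is $O(N^{-2(t+1)})$.

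\section{Discussion and outlook}
\label{sec:discussion}

The relaxation errs in the same way as the hardware, so its accuracy is set by the physical error rate and not by the logical one. This turns one-sided tests for fault tolerance into two-sided estimates. The results have several limitations, each of which suggests further work.

\begin{itemize}
\item \emph{Computational cost.} The level is independent of circuit size, but the SDP is exponential in $G$, and full adaptivity can make $G$ exponential in the number of measurements. We claim no speed-up over an exhaustive search on the designs of Remark~\ref{rem:design}. Locality and symmetry may reduce the cost.

\item \emph{Discrete and constrained gates.} Our results concern gates that range over a full unitary group. They add nothing for finite families such as CNOT orderings, where the linear programs of Ref.~\cite{GBT} avoid enumeration. Gates restricted to a subgroup, or reused along one outcome sequence, would need other kernels.

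\item \emph{Noiseless operation.} Theorem~\ref{thm:main} controls the end-to-end error at one given noise rate. The rounded circuit need not implement the target exactly without noise. If that is also required, the available guarantee is Theorem~\ref{thm:complete}, whose error grows linearly in $G$.

\item \emph{Noise models.} The background noise is arbitrary, but the size-independent bound needs a depolarizing component on the free gates. We do not know whether an analogue of \eqref{eq:main} holds for pure erasure or amplitude damping.

\item \emph{The exact level.} It is open whether $N_*$ in Proposition~\ref{prop:finite} can be taken singly exponential in $G$.
\end{itemize}

\appendix

\section{Noise on the measurement record}
\label{app:record}

The SDP of Ref.~\cite[Theorem~IV.9]{GBT} has a comb variable $\mathbf C^{(\ell)}$, subject to constraints that every target-implementing circuit in the family satisfies. Its second variable, which we call $\widetilde Z$, stands for $J_\cR\otimes\mathbf C^{(\ell)}$. It must be positive semidefinite, remain so under transposition of the recovery factor, and satisfy $\Tr_{\cH'}\widetilde Z=I\otimes\mathbf C^{(\ell)}$. Its contraction with the noise must equal the Choi operator of the target. An actual circuit has $\mathbf C^{(\ell)}=\sum_o\mathbf C_o\mathbf C_o^\dagger$, with one term for each outcome sequence.

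\begin{proposition}[Insensitivity to record noise]
Suppose that the family contains a circuit whose noiseless realization is the target, and that the noise acts only on the retained record and on its own memory. Then the SDP of Ref.~\cite{GBT} is feasible.
\end{proposition}

\begin{proof}
Use the comb of that circuit, and write its ideal Kraus operators as $|o\rangle\otimes B_o$. Let $\cR_o$ overwrite the record with $|o\rangle$ and leave the data unchanged. Set
\[
 \widetilde Z=\sum_oJ_{\cR_o}\otimes\mathbf C_o\mathbf C_o^\dagger .
\]
This is a sum of products of positive semidefinite operators, so both positivity constraints hold. Each $\cR_o$ is trace preserving, which gives the partial-trace constraint. Under the noise, the term $o$ acts as $\rho\mapsto\sigma_o\otimes B_o\rho B_o^\dagger$ for some record state $\sigma_o$. The map $\cR_o$ replaces $\sigma_o$ by $|o\rangle\langle o|$, and the sum over $o$ is the target.
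\end{proof}

\begin{example}[An impossible measurement]
Let the target be the destructive $Z$ measurement of one qubit. The architecture is one free gate followed by a measurement, and the noise flips the record with probability $1/2$. The noisy output is $I/2$ for every gate and input, so no recovery exists. The SDP of Ref.~\cite{GBT} is nevertheless feasible by the proposition. In our hierarchy the function $Y$ in \eqref{eq:Y} is the constant $(I/2)\otimes I$. Hence $\cK_\bE(Z)$ is the Choi operator of a constant channel, and the level-$1$ test is infeasible.
\end{example}

\section{Optimality of the noise shift}
\label{app:optimal}

Choi \cite{Choi} proved that the form
\[
 B(x,y)=\sum_{j=1}^3\bigl(x_j^2y_j^2+2x_j^2y_{j+1}^2\bigr)-2\sum_{j<k}x_jx_ky_jy_k,
\]
with indices modulo three, is nonnegative on $\mathbb R^3\times\mathbb R^3$ and is not a sum of squares of polynomials.

Up to a phase, write two single-qubit gates as $U_1=x_0I+\mathrm i\,x\cdot\boldsymbol\sigma$ and $U_2=y_0I+\mathrm i\,y\cdot\boldsymbol\sigma$, where $\boldsymbol\sigma$ lists the Pauli matrices. In the orthonormal basis $\vket I/\sqrt2$, $\mathrm i\vket{\sigma_j}/\sqrt2$, their normalized Choi vectors are the real unit vectors $\hat x=(x_0,x)$ and $\hat y=(y_0,y)$. Thus $B$ and $R=|x|^2+|y|^2$ are elements of $\sA_1$.

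\begin{lemma}[A functional concentrated at scale $1/N$]
\label{lem:functional}
There are constants $C_1,C_2>0$ such that, for every $N\ge1$, some linear functional $\sm$ on $\sA_N$ satisfies $\sm(1)=1$, $\sm(|q|^2)\ge0$ for all $q\in\sP_N$, and
\[
 \sm(B)\le-C_1N^{-4},\qquad \sm(R)\le C_2N^{-2}.
\]
\end{lemma}

\begin{proof}
Write $z=(u,u')\in\mathbb R^6$, let $T_k$ denote the Taylor polynomial of degree $k$ at $z=0$, and let $\|\cdot\|$ be the Euclidean norm of the coefficients of a polynomial. The cone of sums of squares of real polynomials of degree at most two is closed and does not contain $B$. Hence some real linear functional $\Lambda$ on polynomials of degree at most four is nonnegative on this cone and has $\Lambda(B)<0$. After adding a small multiple of a Gaussian integral and extending $\Lambda$ complex linearly, we still have $\Lambda(B)<0$, and $\Lambda(|a|^2)\ge c_0\|a\|^2$ for some $c_0>0$ and all $a$ of degree at most two.

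Put $g(z)=(e^{\mathrm iu\cdot\boldsymbol\sigma},e^{\mathrm iu'\cdot\boldsymbol\sigma})$. For $q\in\sP_N$, let $Q(z)=q(g(z/N))$. Along a unit direction $\zeta$, the function $\theta\mapsto Q(\theta\zeta)$ is a finite combination of exponentials $e^{\mathrm i\lambda\theta}$ with $|\lambda|\le2$. Choose a Schwartz function $\beta$ with $\int\beta(\theta)e^{\mathrm i\lambda\theta}d\theta=1$ for $|\lambda|\le2$. Then
\[
 \frac{d^k}{d\theta^k}Q(\theta\zeta)\Big|_{\theta=0}
 =(-1)^k\int\beta^{(k)}(\theta)\,Q(\theta\zeta)\,d\theta .
\]
Each partial derivative of order three or four is a fixed linear combination of such derivatives along finitely many directions. By the Cauchy--Schwarz inequality there is thus a positive measure $\nu$ on $\mathbb R^6$, with finite moments and independent of $N$ and $q$, such that
\begin{equation}
 \|T_4Q-T_2Q\|^2\le\int|Q|^2\,d\nu .
 \label{eq:bernstein}
\end{equation}

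For $0<s\le1$, write $T_4[Q(sz)]=a+a'$, where $a$ has degree at most two and $a'$ contains the degrees three and four. Then $T_4|Q(sz)|^2=|a|^2+2\operatorname{Re}T_4(\overline aa')$. With constants $C_0,C$ that depend only on $\Lambda$, \eqref{eq:bernstein} gives
\[
 \Lambda\bigl(T_4|Q(sz)|^2\bigr)
 \ge c_0\|a\|^2-2C_0\|a\|\|a'\|
 \ge-C\|a'\|^2
 \ge-Cs^6\int|Q|^2\,d\nu .
\]
Consequently the functional
\[
 \sm_0(f)=\Lambda\bigl(T_4[f(g(sz/N))]\bigr)+Cs^6\int f(g(z/N))\,d\nu(z)
\]
is nonnegative on every $|q|^2$. The number $\sm_0(1)$ is positive and independent of $N$.

At $g(z)$ we have $x=(\sin|u|/|u|)\,u$ and $y=(\sin|u'|/|u'|)\,u'$. The function $B$ therefore has fourth-order Taylor polynomial $B(u,u')$ and is bounded above by $B(u,u')$. Hence
\[
 \sm_0(B)\le N^{-4}\Bigl(s^4\Lambda(B)+Cs^6\int B\,d\nu\Bigr).
\]
Fix $s$ so small that the bracket is negative. Similarly, $R=\sin^2|u|+\sin^2|u'|$ vanishes to second order at $z=0$ and is at most $|z|^2$, so $\sm_0(R)=O(N^{-2})$. Take $\sm=\sm_0/\sm_0(1)$.
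\end{proof}

\begin{theorem}[Optimality]
There are an architecture with two single-qubit free gates and a fixed recovery, a loss, and a constant $c_*>0$ such that, for all $N\ge1$,
\[
 \epsilon_N(c_*/N^2)<\min_{0\le p\le3/4}\epsilon_\opt(p).
\]
In particular, Theorem~\ref{thm:main} fails if $\delta_N$ is replaced by any number in $[0,c_*/N^2]$.
\end{theorem}

\begin{proof}
Let $\widehat B$ be a real symmetric matrix with $\langle\hat x\otimes\hat y|\widehat B|\hat x\otimes\hat y\rangle=B(x,y)$ for all real $\hat x,\hat y$. Choose $\alpha>0$ such that $W=I/2+\alpha\widehat B$ satisfies $0\preceq W\preceq I$. The circuit has no input. It prepares two Bell pairs, applies one free gate to half of each, and performs the fixed measurement $\{I-W,W\}$. The recovery returns the result, the loss is the probability of the outcome $W$, and there is no background noise.

At rate $p$, the first Bell pair is in the state $\lambda|\hat x\rangle\langle\hat x|+(1-\lambda)I/4$ with $\lambda=1-4p/3$, and likewise the second. Averaging $B$ over the four basis vectors in place of $\hat y$ gives $\frac34|x|^2$. Averaging in place of $\hat x$ gives $\frac34|y|^2$, and averaging in both gives $9/16$. The loss is therefore
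\[
 \tfrac12+\alpha\bigl(\lambda^2B+\lambda pR+p^2\bigr).
\]
Both $B$ and $R$ are nonnegative and vanish at $U_1=U_2=I$, so $\epsilon_\opt(p)=\frac12+\alpha p^2\ge\frac12$.

The functional of Lemma~\ref{lem:functional} defines a level-$N$ point through $\cM(f)=\sm(f)J_\cR$. For $p=c_*/N^2$ with $c_*\le3/8$, we have $\frac12\le\lambda\le1$ and
\[
 \epsilon_N(p)\le\tfrac12+\alpha N^{-4}\bigl(-C_1/4+C_2c_*+c_*^2\bigr).
\]
This is less than $\frac12$ when $c_*$ is sufficiently small.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} D. Aharonov and M. Ben-Or, Fault-tolerant quantum computation with constant error rate, SIAM J. Comput. \textbf{38}, 1207 (2008).
\bibitem{KLZ} E. Knill, R. Laflamme, and W. H. Zurek, Resilient quantum computation, Science \textbf{279}, 342 (1998).
\bibitem{GBT} S. Ghosh, H. Boche, and A. Tanggara, Fault tolerance of quantum circuits with tensor networks and symplectic geometry, arXiv:2610.03429 (2026).
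\bibitem{ZB} J. A. Zeiss and M. Berta, The power of PPT in quantum de Finetti theorems, arXiv:2612.25029 (2026).
\bibitem{BGH} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas, and J. Vera, Optimal degree bounds for sum-of-squares representations, arXiv:2610.24638 (2026).
\bibitem{CDP} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Theoretical framework for quantum networks, Phys. Rev. A \textbf{80}, 022339 (2009).
\bibitem{BBFS} M. Berta, F. Borderi, O. Fawzi, and V. B. Scholz, Semidefinite programming hierarchies for constrained bilinear optimization, Math. Program. \textbf{194}, 781 (2022).
\bibitem{LM} D. Leung and W. Matthews, On the power of PPT-preserving and non-signalling codes, IEEE Trans. Inf. Theory \textbf{61}, 4486 (2015).
\bibitem{KZFB} G. Ko{\ss}mann, J. A. Zeiss, O. Fawzi, and M. Berta, On approximate quantum error correction for symmetric noise, arXiv:2507.12326 (2025).
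\bibitem{KZ} G. Ko{\ss}mann and J. A. Zeiss, Fixed points in de Finetti hierarchies, arXiv:2607.23689 (2026).
\bibitem{ZG} Zhao and Gan, arXiv:2610.26976 (2026), as described in Ref.~\cite{ZB}.
\bibitem{Ohst} T.-A. Ohst, S. Zhang, H. C. Nguyen, M. Pl\'avala, and M. T. Quintino, Characterising memory in quantum channel discrimination via constrained separability problems, Quantum \textbf{10}, 1988 (2026).
\bibitem{Pla} M. Pl\'avala, Tomography shows that the de Finetti hierarchy is complete for global inequality constraints, arXiv:2612.05103 (2026).
\bibitem{Las} J. B. Lasserre, Global optimization with polynomials and the problem of moments, SIAM J. Optim. \textbf{11}, 796 (2001).
\bibitem{Cai} Y. Cai, B. Yu, P. Jayachandran, N. Brunner, V. Scarani, and J.-D. Bancal, Entanglement for any definition of two subsystems, arXiv:2006.07165 (2020), Appendix D.
\bibitem{NOP} M. Navascu\'es, M. Owari, and M. B. Plenio, Power of symmetric extensions for entanglement detection, Phys. Rev. A \textbf{80}, 052306 (2009).
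\bibitem{FF} K. Fang and H. Fawzi, The sum-of-squares hierarchy on the sphere and applications in quantum information theory, Math. Program. \textbf{190}, 331 (2021).
\bibitem{BBM} E. Bagan, M. Baig, and R. Mu\~noz-Tapia, Entanglement-assisted alignment of reference frames using a dense covariant coding, Phys. Rev. A \textbf{69}, 050303 (2004).
\bibitem{CDS} G. Chiribella, G. M. D'Ariano, and M. F. Sacchi, Optimal estimation of group transformations using entanglement, Phys. Rev. A \textbf{72}, 042338 (2005).
\bibitem{YRC} Y. Yang, R. Renner, and G. Chiribella, Optimal universal programming of unitary gates, Phys. Rev. Lett. \textbf{125}, 210501 (2020).
\bibitem{Yos} S. Yoshida, Y. Koizumi, M. Studzi\'nski, M. T. Quintino, and M. Murao, One-to-one correspondence between deterministic port-based teleportation and unitary estimation, arXiv:2408.11902 (2024).
\bibitem{Ver} E. Verlinde, Fusion rules and modular transformations in 2D conformal field theory, Nucl. Phys. B \textbf{300}, 360 (1988).
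\bibitem{Buh} H. Buhrman, R. Cleve, M. Laurent, N. Linden, A. Schrijver, and F. Unger, New limits on fault-tolerant quantum computation, in \emph{Proc. 47th IEEE FOCS} (2006), p.~411.
\bibitem{LPR} H. Lombardi, D. Perrucci, and M.-F. Roy, An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem, Mem. Amer. Math. Soc. \textbf{263}, no.~1277 (2020).
\bibitem{Choi} M.-D. Choi, Positive semidefinite biquadratic forms, Linear Algebra Appl. \textbf{12}, 95 (1975).
\end{thebibliography}

\end{document}
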